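# Baxter operators for the quantum $\widehat{gl}(N)$ invariant spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin chains whose sites carry Verma modules of the affine algebra $\widehat{gl}(N)$ at an arbitrary level. We prove that the transfer matrix with an affine Verma module as auxiliary space is a product of $N$ commuting Baxter operators. Away from the critical level, the transfer matrix of any irreducible highest weight module is obtained from its character by replacing exponentials with products of these operators. This yields Baxter equations of order $N$, a bi-infinite Baxter equation at level one, and an operator Macdonald identity at level zero. All identities hold as formal power series in the twist parameters. Their degree zero sector reproduces the known $sl(N)$ results.

## 1 Introduction

The subject of this paper is the construction of Baxter $Q$-operators for spin chains with an affine symmetry algebra. For the noncompact $sl(3)$ chain, Derkachov and Manashov [1] showed that the generic transfer matrix is a product of three commuting operators, and derived Baxter equations from the structure of reducible modules. They later treated $sl(N)$, using twist parameters to regulate the traces [2, 3]. Baxter operators have also been built from oscillator representations [4, 5] and from prefundamental and asymptotic modules [6–8]. The auxiliary modules in these works belong to quantum groups attached to finite-dimensional Lie algebras.

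Less is known when $sl(N)$ itself is replaced by an affine algebra. The Lax operator then becomes a Miura operator. For $N=1$ the $\mathcal R$-operator that interchanges two Miura operators is due to Maulik and Okounkov [9]; for matrix Miura operators and their relation to $R$-matrices see [10, 11]. Baxter operators for Fock modules of quantum toroidal $gl(1)$ were constructed in [12], and toroidal transfer matrices are discussed in [13]. Affine Verma modules are evaluation modules of toroidal algebras and affine Yangians [14, 15]. They have bases labelled by $N$ partitions [16], which suggests a factorization. Difference equations of infinite order and related Wronskian identities occur in gauge theories with affine quivers [17, 18]. To our knowledge, the following two results have not been obtained before.

The first concerns a chain of $\widehat{gl}(N)$ Verma modules with arbitrary $N\ge2$, level, length and highest weights. The transfer matrix with auxiliary Verma module of weight $\sigma$ is
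$$
\mathsf T_\sigma(u)=\Delta^{-1}\,Q_1(u+\sigma_1)\cdots Q_N(u+\sigma_N),\tag{1.1}
$$
where $\Delta$ is the Weyl–Kac denominator and the operators $Q_k$ commute. The second, Eq. (4.7), expresses the transfer matrix of every irreducible highest weight module of non-critical level through the same operators.

The argument has two parts. We first construct operators that exchange individual components of two weights. This idea goes back to [1, 19], and its use on two auxiliary spaces is related to [7, 20]. Explicit kernels are replaced here by a theorem of Arakawa and Molev on $W$-algebras [21]. We then compute the action of the $\mathcal R$-operator on the composition factors of a Verma module, using the affine Weyl group symmetry of the quantum space.

Section 2 defines the model and Section 3 proves (1.1). Reducible auxiliary modules are treated in Section 4, and the Baxter equations are derived in Section 5. Section 6 summarizes the results. The existence of the $\mathcal R$-operators and a rank one computation are given in the appendices.

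## 2 Preliminaries

Fix $N\ge2$ and a level $\kappa\in\mathbb C$, and put $K=\kappa+N$. The algebra $\widehat{gl}(N)$ has generators $E_{ab}[n]$, $1\le a,b\le N$, $n\in\mathbb Z$, with
$$
[E_{ab}[m],E_{cd}[n]]=\delta_{cb}E_{ad}[m+n]-\delta_{ad}E_{cb}[m+n]+m\,\delta_{m+n,0}\,(\kappa\,\delta_{ad}\delta_{cb}+\delta_{ab}\delta_{cd}).\tag{2.1}
$$
For $K\ne0$ it is the sum of $\widehat{sl}(N)$ at level $\kappa$ and a nondegenerate Heisenberg algebra generated by $h[n]=\sum_aE_{aa}[n]$. We label the generators by pairs of integers,
$$
e_{a+Nm,\,b+Nn}=E_{ab}[n-m]-\kappa m\,\delta_{ab}\delta_{mn}.
$$
The generator $e_{ij}$ is raising for $i<j$ and lowering for $i>j$. We write $f_i=e_{i+1,i}$.

A weight $\sigma\in\mathbb C^N$ is extended to all integer indices by $\sigma_{i+N}=\sigma_i-K$. The Verma module $\mathbb M_\sigma$ is generated by a vector $\Omega$ which is killed by the raising generators and satisfies $e_{ii}\Omega=(\sigma_i+i)\Omega$. Its irreducible quotient is $\mathbb L_\sigma$. The Poincaré–Birkhoff–Witt (PBW) basis identifies all Verma modules as vector spaces. We write $\sigma+u$ for the weight $(\sigma_i+u)$; this shift amounts to $e_{ii}\to e_{ii}+u$.

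The modules are graded by the *depth* $\beta=\sum_{i=1}^N\beta_i\alpha_i$, where $f_i$ has depth $\alpha_i$ and indices are taken modulo $N$. A vector of depth $\beta$ has weight $\sigma-\beta$, defined by
$$
(\sigma-\beta)_k=\sigma_k-\beta_k+\beta_{k-1},
$$
and its *degree* is $\beta_N$. With twist parameters $\tau_i=\tau_{i+N}$ and $\tau^\beta=\prod_{i=1}^N\tau_i^{\beta_i}$, the character of a graded module is $\operatorname{ch}Z=\sum_\beta\tau^\beta\dim Z_\beta$. In particular,
$$
\operatorname{ch}\mathbb M_\sigma=\Delta^{-1},\qquad \Delta=\prod_{i=1}^N\prod_{j\ge i}(1-\tau_i\tau_{i+1}\cdots\tau_j).
$$

The Lax operator is the infinite matrix
$$
L(v)=\big(v\,\delta_{ij}+e_{ji}\big)_{i,j\in\mathbb Z}.\tag{2.2}
$$
It is the matrix of the Miura operator $v+\kappa z\partial_z+\big(\sum_nE_{ba}[n]z^{-n}\big)_{ab}$ on $\mathbb C^N[z,z^{-1}]$. The entries of a product $L_1(v)\cdots L_n(v)$ act on $\mathbb M_{\sigma^1}\otimes\dots\otimes\mathbb M_{\sigma^n}$, because only finitely many terms survive on any given vector. The highest vector of a tensor product is also denoted by $\Omega$.

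The following uniqueness property will be used throughout.

**(U)** *For generic weights, an operator intertwining $L_1(v)\cdots L_n(v)$ with another such product is determined by its value on $\Omega$. For $n=2$ this holds at a generic point of every line $(\sigma+u,\rho)$.*

To see this, replace $\sigma^r$ by $\sigma^r+tc_r$ with distinct $c_r$. At $v=-tc_r$ the $(j,i)$ entry of the product equals
$$
t^{n-1}\prod_{s\neq r}(c_s-c_r)\,\big(e^{r}_{ij}+O(1/t)\big).
$$
The generators $e^r_{ij}$ produce the whole tensor product from $\Omega$. Hence, for all but finitely many $t$, the entries of the product produce any given depth component. This proves (U).

The $\mathcal R$-operator on $\mathbb M_\sigma\otimes\mathbb M_\rho$ is defined by
$$
\mathcal R_{12}(\sigma,\rho)\,L_1(v)L_2(v)=L_2(v)L_1(v)\,\mathcal R_{12}(\sigma,\rho),\qquad \mathcal R_{12}\Omega=\Omega .\tag{2.3}
$$
Appendix A shows that it exists and preserves the total depth. On each depth component it is rational in $(\sigma,\rho)$, with a denominator that does not vanish identically on any line $(\sigma+u,\rho)$. Moreover,
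$$
\mathcal R(\sigma+u,\rho)=1+r/u+O(u^{-2}),\tag{2.4}
$$
and the coefficients of this expansion are polynomial in $\sigma$ and $\rho$.

The coefficient of $v$ in (2.3) says that $\mathcal R$ is $\widehat{gl}(N)$ invariant. A common shift of the weights is absorbed in $v$, so $\mathcal R(\sigma+u,\rho)=\mathcal R(\sigma,\rho-u)$. The Yang–Baxter relation follows from (U), since both of its sides fix $\Omega$ and turn $L_1L_2L_3$ into $L_3L_2L_1$.

The quantum space is $\mathcal V=\mathbb M_{\rho^1}\otimes\dots\otimes\mathbb M_{\rho^\ell}$ with arbitrary fixed weights. The homogeneous chain corresponds to equal $\rho^j$. We define
$$
\mathsf T(\sigma)=\sum_\beta\tau^\beta\operatorname{tr}_{(\mathbb M_\sigma)_\beta}\mathcal R_{0\ell}(\sigma,\rho^\ell)\cdots\mathcal R_{01}(\sigma,\rho^1),\qquad \mathsf T_\sigma(u)=\mathsf T(\sigma+u),\tag{2.5}
$$
where the trace is that of the diagonal block of depth $\beta$ in the auxiliary space. The operator $\mathsf T(\sigma)$ preserves each finite-dimensional component $\mathcal V_\gamma$. There it is a formal power series in $\tau$ with coefficients rational in $\sigma$.

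## 3 Factorization

For $I\subset\{1,\dots,N\}$, let $(\sigma_I,\rho_I)$ be the pair obtained from $(\sigma,\rho)$ by exchanging $\sigma_k$ and $\rho_k$ for all $k\in I$. In Appendix A we construct rational, depth preserving operators
$$
\mathcal S_I(\sigma,\rho):\mathbb M_\sigma\otimes\mathbb M_\rho\to\mathbb M_{\sigma_I}\otimes\mathbb M_{\rho_I},\qquad
\mathcal S_I\,L_1(v)L_2(v)=L_1(v)L_2(v)\,\mathcal S_I,\qquad \mathcal S_I\Omega=\Omega.\tag{3.1}
$$
By (U) they are invertible, and $\mathcal R_{12}=P_{12}\,\mathcal S_{\{1\}}\cdots\mathcal S_{\{N\}}$, where $P_{12}$ is the permutation. Property (U) for three factors also gives
$$
\mathcal S_I(\sigma,\sigma')\,\mathcal R_{01}(\sigma,\rho)\mathcal R_{0'1}(\sigma',\rho)=\mathcal R_{01}(\sigma_I,\rho)\mathcal R_{0'1}(\sigma'_I,\rho)\,\mathcal S_I(\sigma,\sigma'),\tag{3.2}
$$
$$
\mathcal S_I(\rho,\rho')\,\mathcal R_{02}(\sigma,\rho')\mathcal R_{01}(\sigma,\rho)=\mathcal R_{02}(\sigma,\rho'_I)\mathcal R_{01}(\sigma,\rho_I)\,\mathcal S_I(\rho,\rho').\tag{3.3}
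$$
Indeed, both sides of (3.2) turn $L_0L_{0'}L_1$ into $L_1L_0L_{0'}$, and both sides of (3.3) turn $L_0L_1L_2$ into $L_1L_2L_0$. By the property of the denominators stated above, (3.2) may be specialized to any fixed $\rho$, and (3.3) to any fixed $\sigma$.

The product $\mathsf T(\sigma)\mathsf T(\sigma')$ is the twisted trace over $\mathbb M_\sigma\otimes\mathbb M_{\sigma'}$ of the ordered product of the operators $\mathcal R_{0j}\mathcal R_{0'j}$. By (3.2), exchanging components of $\sigma$ and $\sigma'$ conjugates this product by $\mathcal S_I$. The latter acts only on the auxiliary spaces and preserves their total depth. Therefore
$$
\mathsf T(\sigma)\,\mathsf T(\sigma')=\mathsf T(\sigma_I)\,\mathsf T(\sigma'_I).\tag{3.4}
$$
For $I=\{1,\dots,N\}$ this says that the transfer matrices commute.

### 3.1 Baxter operators

Let $n_k$ be the operator equal to $\gamma_{k-1}-\gamma_k$ on $\mathcal V_\gamma$, so that $\sum_kn_k=0$. We now prove the first result.

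*For every level there are unique operators $Q_1(u),\dots,Q_N(u)$, power series in $\tau$ with coefficients rational in $u$ on each $\mathcal V_\gamma$, such that*
$$
\mathsf T(\sigma)=\Delta^{-1}\prod_{k=1}^NQ_k(\sigma_k),\qquad Q_k(u)=u^{n_k}\big(1+O(1/u)\big).\tag{3.5}
$$
*They commute with each other for all values of their arguments.*

Fix $\gamma$ and discard all terms above a given total order in $\tau$. The transfer matrix is then a rational function with values in a finite-dimensional algebra. By (2.4) we have $\mathsf T(\sigma+u)\to\Delta^{-1}$ as $u\to\infty$. Hence there is a point $a\in\mathbb C^N$ at which $\mathsf T$ is regular and invertible. Put
$$
Y_k(x)=\mathsf T(a_1,\dots,a_{k-1},x,a_{k+1},\dots,a_N)\,\mathsf T(a)^{-1}.
$$
Applying (3.4) with $\sigma'=a$ and $I=\{1\},\{2\},\dots$ in turn gives
$$
\mathsf T(\sigma)=\mathsf T(a)\prod_{k}Y_k(\sigma_k).\tag{3.6}
$$
This holds for $\sigma$ near $a$, and hence identically.

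It remains to find the behaviour of $Y_k$ at infinity. At order $1/u$, only the part $r_0$ of $r$ that preserves the depth of each factor contributes to the trace (2.5). According to (A.4), $\partial r_0/\partial\sigma_k=\gamma_{k-1}-\gamma_k$ when the second factor has depth $\gamma$. Summing over the sites, we get
$$
\partial_{\sigma_k}\mathsf T(\sigma+u)=\Delta^{-1}n_k/u+O(u^{-2}).
$$
Together with (3.6), this gives $Y_k'(x)Y_k(x)^{-1}=n_k/x+O(x^{-2})$.

The rational function $Z_k=x^{-n_k}Y_k$ thus satisfies $Z_k'=O(x^{-2})Z_k$. If its leading term at infinity is $x^dC_k$ with $C_k\ne0$, this equation forces $d=0$. The same argument applies to $Z_k^{-1}$, so $C_k$ is invertible. Set $Q_k=Y_kC_k^{-1}$. All these operators commute, being obtained from transfer matrices by products, inverses and limits.

Now (3.6) reads $\mathsf T(\sigma)=C\prod_kQ_k(\sigma_k)$ with a constant operator $C$. Replacing $\sigma$ by $\sigma+u$ and letting $u\to\infty$ gives $C=\Delta^{-1}$. Finally, (3.5) implies
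$$
Q_k(\sigma_k)=\Delta\lim_{\sigma_l\to\infty,\ l\ne k}\ \prod_{l\ne k}\sigma_l^{-n_l}\;\mathsf T(\sigma).\tag{3.7}
$$
This proves uniqueness and shows that the result does not depend on $a$ or on the truncation. The proof of (3.5), and so of (1.1), is complete.

As an illustration, (B.3) gives the eigenvalue on the highest vector of $\mathcal V$,
$$
Q_k(u)\,\Omega=\Big[1+\tau_k\Big(\prod_{j=1}^\ell\frac{u-\rho^j_k}{u-\rho^j_{k+1}-1}-1\Big)+O(\tau^2)\Big]\Omega .
$$
For $k=N$ the level enters through $\rho^j_{N+1}=\rho^j_1-K$.

## 4 Transfer matrices for reducible modules

From now on $K\neq0$. We first find invariant subspaces of the $\mathcal R$-operator, then compute its normalization on them, and finally decompose the trace.

### 4.1 Invariant subspaces

A homomorphism between subquotients of $\mathbb M_\sigma$ preserves the depth. Indeed, the $e_{kk}$ fix the differences $\beta_k-\beta_{k-1}$, and the Sugawara operator fixes $\beta_N$.

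Call a subquotient $Z=Z_1/Z_2$ of $\mathbb M_\sigma$ *stable* if $\mathcal R(\sigma+u,\rho)$ preserves $Z_1\otimes\mathbb M_\rho$ and $Z_2\otimes\mathbb M_\rho$ for every $\rho$ and generic $u$. Call a submodule $S\subset Z$ *isolated* if $\operatorname{Hom}(S,Z/S)=0$.

*If $S$ is isolated in a stable $Z$, then $S$ and $Z/S$ are stable. If $S$ is isolated in $\mathbb M_\rho$, then $\mathcal R$ preserves $\mathbb M_\sigma\otimes S$.*

Consider the map $S\otimes\mathbb M_\rho\to(Z/S)\otimes\mathbb M_\rho$ induced by $\mathcal R(\sigma+u,\rho)$. Suppose it is nonzero, and let $u^{-m}G$ be its leading term at infinity. The coefficient of $v$ in (2.3) shows that $G$ commutes with $e^1_{ij}+e^2_{ij}$. The leading order in $u$ shows that it commutes with $e^2_{ij}$. Its matrix elements in the second factor are therefore homomorphisms $S\to Z/S$. Thus $G=0$, a contradiction. The second assertion is proved in the same way.

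The maximal proper submodule of $\mathbb M_\sigma$ is isolated, since it has no vector of depth zero. If $n=\sigma_i-\sigma_{i+1}$ is a positive integer, the singular vector $f_i^n\Omega$ generates a copy of $\mathbb M_{s_i\sigma}$. Here $s_i$ exchanges $\sigma_{i+Nm}$ and $\sigma_{i+1+Nm}$ for all $m$. Any sum of such submodules is isolated, because the depths of its generators do not occur in the quotient.

Irreducible modules and parabolic Verma modules are therefore stable. For a stable $Z$ we define $\mathsf T_Z(u)$ by (2.5), with the trace taken over $Z$ and $\sigma$ shifted by $u$. By the second assertion and (3.7), all our operators and identities also descend to chains whose sites are irreducible or parabolic Verma modules.

### 4.2 Normalization

For $l\in\mathbb Z$ put
$$
\varphi_l(x;\rho)=\frac{1}{\Gamma(x-\rho_l+1)}\prod_{j=l+1}^{l+N}\Gamma\Big(\frac{x-\rho_j}{K}\Big),\qquad
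\Phi(\sigma,\rho)=\prod_{l=1}^N\varphi_l(\sigma_l;\rho).\tag{4.1}
$$
The relation $\rho_{j+N}=\rho_j-K$ gives
$$
\varphi_{l+N}(x-K;\rho)=\varphi_l(x;\rho),\qquad \frac{\varphi_{l+1}(x;\rho)}{\varphi_l(x;\rho)}=\frac{\Gamma(x-\rho_l+1)}{K\,\Gamma(x-\rho_{l+1})}.\tag{4.2}
$$
Under $\rho\to s_i\rho$, the product over $j$ in (4.1) changes only for $l\equiv i$. That factor of $\Phi$ is multiplied by $(\sigma_i-\rho_{i+1})/(\sigma_i-\rho_i)$. Hence
$$
\frac{\Phi(\sigma,s_i\rho)}{\Phi(\sigma,\rho)}=c_i(\sigma,\rho):=\frac{\Gamma(\sigma_i-\rho_i)\,\Gamma(\sigma_{i+1}-\rho_{i+1}+1)}{\Gamma(\sigma_i-\rho_{i+1})\,\Gamma(\sigma_{i+1}-\rho_i+1)}.\tag{4.3}
$$

We use the Kac–Kazhdan theorem [22] in the following form. If $K\ne0$ and $\mathbb L_\mu$ is a composition factor of $\mathbb M_\sigma$, then $\mu$ is *linked* to $\sigma$. This means that $\mu$ is reached from $\sigma$ by finitely many steps of one kind. A step exchanges, periodically, two components $\sigma_a$ and $\sigma_b$ of the current weight, where $a<b$, $a\not\equiv b \pmod N$, and $n=\sigma_a-\sigma_b$ is a positive integer. It adds $n(\alpha_a+\dots+\alpha_{b-1})$ to the depth.

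One step multiplies $\Phi$ by $g(\sigma_a)/g(\sigma_b)$, where $g=\varphi_b/\varphi_a$. By (4.2), $g(x+1)/g(x)$ is rational and tends to $1$ at infinity. So for linked weights the ratio $\Phi(\mu+u,\rho)/\Phi(\sigma+u,\rho)$ is rational in $(u,\rho)$ and tends to $1$ as $u\to\infty$.

The key statement of this section is the following.

*Let $Z$ be a stable subquotient of $\mathbb M_\sigma$. Let $\beta$ be minimal, in the componentwise order, among the depths of $Z$, and put $\mu=\sigma-\beta$. Then*
$$
\mathcal R(\sigma+u,\rho)\big|_{Z_\beta\otimes\Omega}=\frac{\Phi(\mu+u,\rho)}{\Phi(\sigma+u,\rho)}.\tag{4.4}
$$

We absorb $u$ into $\rho$. By minimality, $Z_\beta$ consists of singular vectors, so $\mu$ is linked to $\sigma$. Also by minimality, $Z_\beta\otimes\Omega$ is a whole depth component of $Z\otimes\mathbb M_\rho$. Thus $\mathcal R(\sigma,\rho)$ acts on it by a matrix $G(\rho)$. The function
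$$
H(\rho)=G(\rho)\,\Phi(\sigma,\rho)/\Phi(\mu,\rho)
$$
is rational, and $H(\rho-u)\to1$ as $u\to\infty$. We must show that $H=1$.

Take a generic point of the hyperplane $\rho_i-\rho_{i+1}=n$, with $n$ a positive integer. Appendix B shows that
$$
\mathcal R(\sigma,\rho)\,(w\otimes f_i^n\Omega)=c_i(\mu,\rho)\;G(\rho)w\otimes f_i^n\Omega,\qquad w\in Z_\beta.\tag{4.5}
$$
The special case $Z=\mathbb M_\sigma$, $w=\Omega$, together with (U), shows that the restriction of $\mathcal R(\sigma,\rho)$ to $\mathbb M_\sigma\otimes\mathbb M_{s_i\rho}$ equals $c_i(\sigma,\rho)\,\mathcal R(\sigma,s_i\rho)$. Comparing this with (4.5) for general $Z$, we find
$$
c_i(\sigma,\rho)\,G(s_i\rho)=c_i(\mu,\rho)\,G(\rho).
$$
By (4.3) this means $H(s_i\rho)=H(\rho)$. The equality holds on infinitely many parallel hyperplanes and $H$ is rational, so it holds identically.

The reflections $s_1,\dots,s_N$ generate the affine Weyl group. It contains the translations of $\rho$ by $Km$, with $m\in\mathbb Z^N$ and $\sum m_k=0$. A periodic rational function is constant along its periods, and $K\neq0$. Hence $H(\rho)=H_0(\rho_1+\dots+\rho_N)$ with $H_0(\infty)=1$.

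Now apply (3.3) to $w\otimes\Omega\otimes\Omega$. This gives $G(\rho')G(\rho)=G(\rho'_I)G(\rho_I)$. The function $\Phi$ is a product of factors depending on one $\rho_k$ each, so $H$ obeys the same relation. For $I=\{1\}$ it reads
$$
H_0(y)H_0(x)=H_0(y-t)H_0(x+t),
$$
where $x,y,t$ are independent because $N\ge2$. Letting $y\to\infty$ gives $H_0(x)=H_0(x+t)$. Thus $H=1$, and (4.4) is proved.

### 4.3 Decomposition of the trace

Put $F(\sigma)=\prod_{j=1}^\ell\Phi(\sigma,\rho^j)$. We claim that for every stable $Z$
$$
F(\sigma+u)\,\mathsf T_Z(u)=\sum_\beta[Z:\mathbb L_{\sigma-\beta}]\,\tau^\beta\,F(\sigma-\beta+u)\,\mathsf T_{\mathbb L_{\sigma-\beta}}(u),\tag{4.6}
$$
where the bracket is the multiplicity of the composition factor with highest vector at depth $\beta$.

Work up to total order $M$ in $\tau$, and use induction on the dimension of the part of $Z$ with $\sum\beta_i\le M$. If this part is zero, there is nothing to prove. Otherwise choose a minimal depth $\beta$ in it and put $\mu=\sigma-\beta$. Let $Z'$ be the submodule generated by $Z_\beta$. Let $Z''$ be the largest submodule of $Z'$ without vectors of depth $\beta$. Then $Z'/Z''\cong\mathbb L_\mu\otimes Z_\beta$.

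The submodule $Z'$ is isolated in $Z$, since the depth $\beta$ is absent from $Z/Z'$. The submodule $Z''$ is isolated in $Z'$, since every nonzero submodule of $Z'/Z''$ has vectors of depth $\beta$. Thus all the $\mathcal R$-operators are block triangular, and the trace splits into traces over $Z''$, $Z'/Z''$ and $Z/Z'$. By (4.4) and (U), the $\mathcal R$-operator on $Z'/Z''$ is the scalar (4.4) times the $\mathcal R$-operator of $\mathbb L_\mu$. The induction hypothesis applies to the other two pieces. This proves (4.6).

Write the character of $Z$ as $\operatorname{ch}Z=\Delta^{-1}\sum_\beta c_\beta\tau^\beta$. The matrix of multiplicities of Verma modules is unitriangular. Hence
$$
[Z:\mathbb L_{\sigma-\beta'}]=\sum_\beta c_\beta\,[\mathbb M_{\sigma-\beta}:\mathbb L_{\sigma-\beta'}],
$$
and only weights linked to $\sigma$ contribute. Apply (4.6) to $Z$ and to each $\mathbb M_{\sigma-\beta}$, and use (3.5). We obtain the second result.

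*For $K\ne0$ and every stable $Z$, in particular for every irreducible highest weight module,*
$$
\mathsf T_Z(u)=\Delta^{-1}\sum_\beta c_\beta\,\tau^\beta\,\frac{F(\sigma-\beta+u)}{F(\sigma+u)}\prod_{k=1}^NQ_k\big(u+(\sigma-\beta)_k\big).\tag{4.7}
$$

For irreducible modules the integers $c_\beta$ are known in terms of Kazhdan–Lusztig polynomials [23].

## 5 Baxter equations

The scalar factors in (4.7) can be absorbed into the Baxter operators. Write $\tau_i=t_{i+1}/t_i$ for $i<N$ and $\tau_N=p\,t_1/t_N$. A linkage step changes $\sum_{k=1}^N\sigma_k^2$ by $2K$ times the degree that it adds, and it preserves $\sum_{k=1}^N\sigma_k$. So for a linked weight $\mu=\sigma-\beta$,
$$
\tau^\beta=\prod_{k=1}^N t_k^{\mu_k-\sigma_k}\,p^{[(u+\mu_k)^2-(u+\sigma_k)^2]/2K}.
$$
We therefore define
$$
\chi_k(x)=t_k^{x}\,p^{x^2/2K}\prod_{j=1}^\ell\varphi_k(x;\rho^j),\qquad \mathbf Q_k=\chi_kQ_k,\qquad
\mathbf T_Z(u)=\Delta\prod_{k}\chi_k(u+\sigma_k)\;\mathsf T_Z(u).
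$$
The powers of $t_k$ and $p$ are formal symbols. After a common factor is removed, each identity below is an identity of power series in $\tau$. Eq. (4.7) becomes
$$
\mathbf T_Z(u)=\sum_\beta c_\beta\prod_{k=1}^N\mathbf Q_k\big(u+(\sigma-\beta)_k\big).\tag{5.1}
$$

Suppose first that $\sigma_i-\sigma_{i+1}$ is a positive integer for $i=1,\dots,N-1$. The quotient $\mathbb W_\sigma=\mathbb M_\sigma/\sum_{i<N}\mathbb M_{s_i\sigma}$ is the Weyl module, induced from a finite-dimensional $gl(N)$ module. Weyl's character formula turns (5.1) into
$$
\mathbf T_{\mathbb W_\sigma}(u)=\det\big\|\mathbf Q_k(u+\sigma_l)\big\|_{k,l=1}^N.\tag{5.2}
$$
Let $\mathbf t_a(u)$ be the transfer matrix (5.2) for the weight $(0,-1,\dots,-N)$ with the entry $-a$ omitted. This Weyl module is induced from $\Lambda^a\mathbb C^N$. Form the $N\times(N+1)$ matrix $\|\mathbf Q_l(u-a)\|$, repeat its $k$-th row, and expand the vanishing determinant along that row. The result is the Baxter equation
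$$
\sum_{a=0}^N(-1)^a\,\mathbf t_a(u)\,\mathbf Q_k(u-a)=0,\qquad k=1,\dots,N,\tag{5.3}
$$
valid at every non-critical level.

Further relations appear at integer levels $\kappa\ge0$. If $\sigma_i-\sigma_{i+1}$ is a positive integer for all $i$, the $\widehat{sl}(N)$ part of $\mathbb L_\sigma$ is integrable. The Weyl–Kac formula [24] then gives
$$
\mathbf T_{\mathbb L_\sigma}(u)=\sum_{m\in\mathbb Z^N,\ \sum m_k=0}\det\big\|\mathbf Q_k(u+\sigma_l+Km_k)\big\|_{k,l=1}^N.\tag{5.4}
$$

At level $\kappa=0$ take $\sigma=(-1,\dots,-N)$. The module $\mathbb L_\sigma$ is the Fock space of the Heisenberg algebra, with $E_{ab}[n]=\delta_{ab}h[n]/N$. Its Lax operator is multiplication by a scalar function of $z$. At this level the other Lax operators contain no derivative, so they commute with it. Thus $\mathcal R=1$ by (U), and $\mathsf T_{\mathbb L_\sigma}=\prod_{n\ge1}(1-p^n)^{-1}$. Eq. (5.4) becomes the Wronskian relation
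$$
\sum_{\sum m_k=0}\det\big\|\mathbf Q_k(u-l+Nm_k)\big\|_{k,l=1}^N=\frac{\Delta}{\prod_{n\ge1}(1-p^n)}\prod_{k=1}^N\chi_k(u-k).\tag{5.5}
$$
For the empty chain, $\ell=0$, this is the Macdonald identity for $\widehat{sl}(N)$.

At level $\kappa=1$ we have $K=N+1$. For $n=qN+s$ with $0\le s<N$, let $\sigma^{(n)}$ be the weight $(q,q-1,\dots,q-N)$ with the entry $q-s$ omitted. It satisfies the condition for (5.4). Denote the corresponding transfer matrix by $\mathbf T^{(n)}(u)$. Then
$$
\sum_{n\in\mathbb Z}(-1)^n\,\mathbf T^{(n)}(u)\,\mathbf Q_k(u-n)=0,\qquad k=1,\dots,N.\tag{5.6}
$$
To prove this, consider
$$
\sum_y\varepsilon(y)\,\mathbf Q_k(u+y_0)\prod_{l=1}^N\mathbf Q_l(u+y_l).
$$
Here $y\in\mathbb Z^{N+1}$ runs over the vectors with distinct residues modulo $K$ and with $\sum y_j=-N(N+1)/2$. The sign $\varepsilon(y)$ is that of the permutation $j\mapsto -y_j \bmod K$ of $\{0,\dots,N\}$. The power of $p$ grows quadratically in $y$, while the powers of the $t_l$ grow linearly, so each order in $\tau$ receives finitely many terms. The sum vanishes by antisymmetry in $y_0$ and $y_k$.

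Now fix $y_0=-n$, and note that $-n\equiv q-s \pmod K$. The vectors $(y_1,\dots,y_N)$ then form exactly the affine Weyl group orbit of $\sigma^{(n)}$. Moreover $\varepsilon(-n,\sigma^{(n)})=(-1)^{s+Nq}=(-1)^n$. By (5.4), these terms add up to the $n$-th term of (5.6).

Finally, put $\tau_N=0$ and restrict to states of degree zero in $\mathcal V$. All modules reduce to their degree zero parts, which are $gl(N)$ modules, and (2.2) reduces to the usual $N\times N$ Lax operator. Up to conventions and normalization, (3.5), (5.2) and (5.3) become the factorization, determinant formula and Baxter equation of [2, 3]. For $N=3$ these are the relations of [1] with the twist regulator in place.

## 6 Summary

We have extended the factorization of transfer matrices from $sl(3)$ and $sl(N)$ to the affine algebra $\widehat{gl}(N)$, at every level and for arbitrary highest weights at the sites. The $N$ Baxter operators are fixed uniquely by their asymptotics and are given by the limit (3.7). At non-critical level they determine the transfer matrix of every irreducible highest weight module through its character. Besides the Baxter equation of order $N$, they satisfy the relations (5.4)–(5.6), which come from the translations in the affine Weyl group.

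The traces are formal power series in the twist parameters, with finite sums as coefficients. We have not proved their convergence or the existence of an untwisted limit, and we have not derived Bethe equations for their eigenvalues.

## Appendix A: $\mathcal R$-operators

The $(j,i)$ entry of $L_1(v)L_2(v)$ is $v^2\delta_{ij}+vA_{ij}+B_{ij}$, where
$$
A_{ij}=e^1_{ij}+e^2_{ij},\qquad B_{ij}=\sum_{c\in\mathbb Z}e^1_{cj}\,e^2_{ic}.
$$
Since $A_{i+N,j+N}=A_{ij}-2\kappa\delta_{ij}$ and $B_{i+N,j+N}=B_{ij}-\kappa A_{ij}+\kappa^2\delta_{ij}$, it suffices to keep $1\le i\le N$. In terms of the original generators,
$$
B_{b,\,a+Nn}=\sum_{c,m}E^1_{ca}[m]\,E^2_{bc}[n-m]-\kappa n\,E^2_{ba}[n].\tag{A.1}
$$
In $B_{kk}$, every term with $c\neq k$ contains a raising generator. Hence on $\mathbb M_\sigma\otimes\mathbb M_\rho$
$$
A_{kk}\Omega=(\sigma_k+\rho_k+2k)\,\Omega,\qquad B_{kk}\Omega=(\sigma_k+k)(\rho_k+k)\,\Omega.\tag{A.2}
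$$

We use the following theorem ([21], Theorem 3.1 and Corollary 3.2; see [15], Section 4, for the normalization (2.1)). Let $J(z)_{ab}=\sum_nE_{ba}[n]z^{-n-1}$ and write
$$
(\kappa\partial_z+J^1)(\kappa\partial_z+J^2)=(\kappa\partial_z)^2+W^{(1)}\kappa\partial_z+W^{(2)}.
$$
For every $\kappa$, the entries of $W^{(1)}$ and $W^{(2)}$ freely, and in particular strongly, generate a vertex algebra. They have conformal weights $1$ and $2$.

After the automorphism $E^1_{aa}[0]\to E^1_{aa}[0]+\kappa$, the modes of these fields become $A_{ij}+\kappa\delta_{ij}$ and $B_{ij}$. Assign spin $1$ to the $A$'s and spin $2$ to the $B$'s. By the theorem, the commutator of generators of spins $s$ and $s'$ is a sum of normally ordered products of total spin at most $s+s'-1$. The coefficients do not depend on the module. On a vector of given degree only finitely many terms contribute, and they can be listed in terms of that degree alone.

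Fix an order on the lowering generators $A_{ij},B_{ij}$, $i>j$, and let $\mathfrak m$ denote ordered monomials in them. For every word $\mathfrak w$ in the $A$'s and $B$'s,
$$
\mathfrak w\,\Omega=\sum_{\mathfrak m}C_{\mathfrak w,\mathfrak m}\;\mathfrak m\,\Omega,\tag{A.3}
$$
where the sum is finite and the $C_{\mathfrak w,\mathfrak m}$ are universal polynomials in the eigenvalues (A.2).

This follows by induction on the total spin. Permuting the letters of $\mathfrak w$ changes $\mathfrak w\Omega$ by finitely many words of smaller spin. We may therefore put the raising generators on the right, the diagonal ones next to them, and the lowering ones in order on the left. The raising generators kill $\Omega$, and the diagonal ones act by (A.2).

Let $X(\sigma,\rho)$ be the matrix whose columns are the vectors $\mathfrak m\Omega$ of a given depth, written in the PBW basis. Its entries are polynomial in $\sigma,\rho,\kappa$. Under $\sigma\to\sigma+u$ the lowering generators $A_{ij}$ do not change, while $B_{ij}\to B_{ij}+u\,e^2_{ij}$. Divide each column by $u$ to the power of the number of $B$'s in it. The resulting matrix is polynomial in $1/u$. At $1/u=0$ it is the matrix $X_0$ of ordered monomials in $e^1_{ij}+e^2_{ij}$ and $e^2_{ij}$. By the PBW theorem, $X_0$ is square and invertible, and it does not depend on the parameters. So $\det X$ does not vanish identically on any line $(\sigma+u,\rho)$.

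The eigenvalues (A.2) are symmetric under each exchange $\sigma_k\leftrightarrow\rho_k$. By (A.3), the map $\mathfrak m\Omega\mapsto\mathfrak m\Omega$, that is
$$
\mathcal S_I(\sigma,\rho)=X(\sigma_I,\rho_I)\,X(\sigma,\rho)^{-1},
$$
commutes with all $A_{ij}$ and $B_{ij}$. This proves (3.1).

The operator $\mathcal R=P_{12}\mathcal S_{\{1,\dots,N\}}$ solves (2.3). It equals $X'X^{-1}$, where $X'$ is built from the entries $A_{ij}$ and $B'_{ij}=\sum_ce^2_{cj}e^1_{ic}$ of the reversed product. Under the shift we again have $B'_{ij}\to B'_{ij}+u\,e^2_{ij}$. Thus $X'$ has the same limit $X_0$, which proves (2.4).

It remains to compute $r$. Eq. (2.3) gives
$$
[r,A_{ij}]=0,\qquad [r,e^2_{ij}]=B'_{ij}-B_{ij},\qquad r\,\Omega=0,
$$
and these conditions determine $r$. Let $d^1,d^2$ be the degree operators. For $K\ne0$ the solution is
$$
r=\sum_{a,b,n}E^1_{ab}[n]E^2_{ba}[-n]-\frac1K\sum_{n\ne0}h^1[n]h^2[-n]-\kappa(d^1+d^2)-\sum_{k=1}^N(\sigma_k+k)(\rho_k+k).
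$$
Indeed, by (2.1) the commutator of the first sum with $E^2_{ab}[m]$ is
$$
\sum_{c,n}\big(E^1_{ac}[n]E^2_{cb}[m-n]-E^1_{cb}[n]E^2_{ac}[m-n]\big)-\kappa mE^1_{ab}[m]-m\,\delta_{ab}h^1[m].
$$
The second sum cancels the last term, and $-\kappa d^2$ adds $\kappa mE^2_{ab}[m]$. By (A.1) the total is $B'-B$. The expression for $r$ is symmetric in the two factors, so its commutator with $E^1_{ab}[m]$ is $B-B'$, and it commutes with $A$. It also kills $\Omega$.

The part of $r$ preserving both depths is therefore
$$
r_0=\sum_{k=1}^N\big(e^1_{kk}e^2_{kk}-(\sigma_k+k)(\rho_k+k)\big)-\kappa(d^1+d^2),\qquad \frac{\partial r_0}{\partial\sigma_k}=e^2_{kk}-\rho_k-k.\tag{A.4}
$$
Since $r$ is polynomial in $\kappa$, Eq. (A.4) holds at $K=0$ as well.

## Appendix B: Highest weight vectors

We prove (4.5). Let $w$ be a singular vector of weight $\mu$ in the first factor, and abbreviate $f=f_i$, $A=A_{i+1,i}$, $B=B_{i+1,i}$, $B'=B'_{i+1,i}$.

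The generators $e_{ci}$ with $c<i$ and $e_{i+1,c}$ with $c>i+1$ kill the vectors $f^sw$ and $f^s\Omega$. The reason is that they reduce the depth by a root containing $\alpha_{i-1}$ or $\alpha_{i+1}$, and these differ from $\alpha_i$. On the span of the vectors $f^sw\otimes f^{s'}\Omega$ we therefore have
$$
A=f^1+f^2,\qquad B=e^1_{ii}f^2+f^1e^2_{i+1,i+1},\qquad B'=e^2_{ii}f^1+f^2e^1_{i+1,i+1}.
$$
With $\xi_a=\rho_{i+1}+i+1+a$ this gives
$$
(B-\xi_aA)(w\otimes f^a\Omega)=(\mu_i-\rho_{i+1}-1-a)\;w\otimes f^{a+1}\Omega,\tag{B.1}
$$
$$
(B'-\xi_aA)(w\otimes f^a\Omega)=(\mu_{i+1}-\rho_{i+1}-a)\;w\otimes f^{a+1}\Omega+\dots\tag{B.2}
$$
The dots stand for terms with $s\ge1$, whose span is preserved by $A$ and $B'$.

Now use $\mathcal RA=A\mathcal R$, $\mathcal RB=B'\mathcal R$ and $\mathcal R(w\otimes\Omega)=Gw\otimes\Omega$. Applying (B.1), and (B.2) with $Gw$ in place of $w$, for $a=0,\dots,n-1$, we obtain
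$$
\mathcal R(w\otimes f^n\Omega)=\prod_{a=0}^{n-1}\frac{\mu_{i+1}-\rho_{i+1}-a}{\mu_i-\rho_{i+1}-1-a}\;Gw\otimes f^n\Omega+\dots
$$
For $n=\rho_i-\rho_{i+1}$ the product equals $c_i(\mu,\rho)$. In this case $\mathcal R$ preserves $Z\otimes\mathbb M_{s_i\rho}$ by Section 4.1. The omitted terms have depth less than $n\alpha_i$ in the second factor, so they vanish. This proves (4.5).

Similarly, applying $B-(\sigma_i+i)A$ to $\Omega\otimes\Omega$ gives, for arbitrary weights,
$$
\mathcal R\,(f\Omega\otimes\Omega)=\frac{\sigma_i-\rho_i}{\sigma_i-\rho_{i+1}-1}\;f\Omega\otimes\Omega+\frac{\sigma_i-\sigma_{i+1}-1}{\sigma_i-\rho_{i+1}-1}\;\Omega\otimes f\Omega .\tag{B.3}
$$
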